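# A short proof of the Riemannian Penrose inequality in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bi and Zhu: the Riemannian Penrose inequality, with rigidity, in every dimension and for possibly singular horizons. Finitely many of Bray's conformal steps produce a function whose Dirichlet energy is bounded above in terms of the mass. The Euclidean isoperimetric inequality bounds the same energy below in terms of the area. No flow is constructed, and no convergence to Schwarzschild is needed.

## 1. Introduction

Throughout, $n\ge3$, $\omega=|S^{n-1}|$, and
$$p=\frac{2(n-1)}{n-2},\qquad \mu(A)=\frac12\Big(\frac A\omega\Big)^{\frac{n-2}{n-1}},\qquad g[u]=u^{\frac4{n-2}}g .$$
An end is *asymptotically flat* (AF) if it has coordinates $x\in\mathbb R^n\setminus B_1$ with $g_{ij}-\delta_{ij}=O_2(|x|^{-\tau})$ for some $\tau>(n-2)/2$, and the scalar curvature $R_g$ is integrable. An AF manifold is the union of a compact set and one such end. Its ADM mass is $m(g)$.

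**Theorem.** *Let $(M^n,g)$ be a connected complete AF manifold with $R_g\ge0$ and nonempty compact almost-minimizing Caccioppoli boundary $\Sigma$. Assume that $\Sigma$ is its own outermost minimizing enclosure, that its regular part is minimal, and that $g$ has a $C^2$ extension across $\Sigma$. Then*
$$m(g)\ge\mu\big(\mathcal H^{n-1}(\Sigma)\big),$$
*with equality if and only if $(M,g)$ is isometric to a Schwarzschild exterior.*

The terminology is that of [BZ]. The space $M$ is the support of a set of locally finite perimeter in a smooth manifold. The regular part of $\Sigma$ is smooth, and $g$ is smooth up to it. *Almost-minimizing* means that a modification in a small ball of radius $r$ lowers the perimeter by at most $Cr^{n-1+\alpha}$, for fixed $C,\alpha>0$. The enclosure hypothesis means that every other boundary enclosing $\Sigma$ has strictly larger area.

### Previous results

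For $n=3$ the inequality is due to Huisken and Ilmanen [HI] for a connected horizon, and to Bray [Br] in general. A proof by nonlinear potential theory, for $n=3$ and a connected horizon, is in [AMMO]. Bray and Lee [BL] treated $n\le7$.

Bi and Zhu [BZ] proved the Theorem, assuming a $C^{2,\alpha}$ extension, from the positive mass theorem of Brendle and Wang [BW]. Theirs is the only proof in all dimensions that I know, and it is the one used in [BDKS]. That paper also reports an announced proof of the spacetime Penrose inequality [O], which I have not examined.

The proofs in [Br, BL, BZ] construct a conformal flow as a limit of discrete flows, and then show that it converges to Schwarzschild. In [BZ] the singularities also require boundary Hölder estimates, a maximum principle at singular contact points, and a Neumann problem on singular domains.

### What is new

The contribution is the proof, which needs none of those steps and uses no result of [BZ]. It has four new ingredients.

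1. **A sharp energy bound** (Lemma 2). It replaces the whole long-time analysis, including the radius bound, the quantitative positive mass theorem and the convergence to Schwarzschild.
2. **An area estimate by capacity increments** (Section 6). The increments telescope, so finitely many steps suffice and no limit flow is needed.
3. **Pushing a singular horizon outward at a well-chosen variable speed** (Lemma 4). This makes the mean curvature strictly negative near the singular set. Singular contact never occurs, and every boundary value problem is posed on a smooth domain.
4. **Rigidity from two Ricci-flat metrics** (Section 7). We perturb the two halves of a double separately, and identify the interior of $M$ before knowing that $\Sigma$ is smooth.

The conformal step is Bray's, as is the mass–capacity inequality, which uses the reflection of [BM]. Mass–capacity was combined with symmetrization in the conformally flat case by Schwartz [Sc]. Other borrowed ideas are credited where they occur.

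## 2. Preliminaries

We quote two results, both also used in [BZ].

**Positive mass theorem.** *On a smooth complete manifold without boundary that has $R\ge0$ and finitely many ends, all AF, each end has nonnegative mass.*

See [SY] for $n=3$. In general this is [BW, Corollary 1.6] together with the density theorem [LLU, Theorem 1.3]. We do not use the equality case.

**Regularity theorem** [Al, Bo, Ta, Gi]. *Let $\Omega$ be a set with almost-minimizing boundary. After modification on a null set, $\Omega$ is open, and $\overline\Omega$ is a $C^1$ manifold with boundary $\partial\Omega$ away from a closed set $S\subset\partial\Omega$. The set $S$ is empty for $n\le7$, and otherwise $\dim_{\mathcal H}S\le n-8$. A point at which a tangent cone of $\Omega$ contains a half-space is not in $S$. If $\Omega$ locally minimizes perimeter in a smooth metric, then $\partial\Omega\setminus S$ is smooth and minimal.*

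We also use textbook facts about sets of finite perimeter [Ma], distance functions [MM], and linear elliptic equations on AF manifolds [Ba]. These include the Sobolev inequality $\|\zeta\|_{2n/(n-2)}\le C\|\nabla\zeta\|_2$ for functions tending to zero at infinity.

### Notation

We regard $M$ as a subset of a connected AF manifold $X$ without boundary. To obtain $X$, double a smoothly bounded neighborhood of $M$, compactify the second end by a point, and extend the metric arbitrarily.

We write $P=P_g$ for perimeter in $X$. Unit normals $\nu$ point towards infinity, and $H=\operatorname{div}\nu$. A hypersurface is *trapped* if $H<0$.

In $g[u]$, the area element is multiplied by $u^p$. The scalar curvature has the sign of $R_gu-2p\Delta u$, and the mean curvature has the sign of $Hu+p\,\partial_\nu u$. Put
$$\mathcal E(u,v)=\frac1{(n-2)\omega}\int\langle\nabla u,\nabla v\rangle,\qquad \mathcal E(u)=\mathcal E(u,u).$$
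If $u$ is harmonic near infinity and tends to $\lambda$, then $u-\lambda=O_2(|x|^{2-n})$. Its flux
$$\beta(u)=-\frac1{(n-2)\omega}\int_{|x|=r}\partial_\nu u$$
is independent of large $r$. For $\lambda>0$,
$$m(g[u])=\lambda^2m(g)+2\lambda\beta(u).\tag{1}$$

A *body* is a nonempty compact smooth domain $D\subset X$ with connected complement, such that $g$ is smooth on $X\setminus\operatorname{int}D$. Its *potential* $w_D$ equals $1$ on $D$, is harmonic outside $D$, and tends to $0$ at infinity. Put $\operatorname{cap}(D)=\mathcal E(w_D)$. Green's formula gives
$$\operatorname{cap}(D)=\beta(w_D)=\mathcal E(w_D,w_{D'})\qquad\text{for bodies }D\subset D'.\tag{2}$$
Suppose $u>0$ is harmonic outside $D$ and tends to $\lambda>0$. Then $v$ is $g[u]$-harmonic there exactly when $uv$ is $g$-harmonic. So the potential and capacity of $D$ in $g[u]$ are
$$1-\frac{\lambda(1-w_D)}u\qquad\text{and}\qquad\lambda^2\operatorname{cap}(D)+\lambda\beta(u).\tag{3}$$

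### Horizons

Let $K\subset X$ be compact, with finite positive perimeter, and put $\Omega=X\setminus K$. Let $g$ be a continuous AF metric on $X$ that is $C^2$ near $\overline\Omega$. We call $(K,g)$ a *horizon* if there is a closed set $S\subset\partial K$ with the following properties.

- **(H1)** $\overline\Omega\setminus S$ is a smooth manifold with minimal boundary $\partial K\setminus S$. On it, $g$ is smooth and $R_g\ge0$.
- **(H2)** $\mathcal H^{n-2}(S)=0$, and $S=\emptyset$ if $n\le7$. No $C^1$ domain contained in $\Omega$ has a point of $S$ on its boundary.
- **(H3)** $P(F)\ge P(K)$ for every bounded $F\supset K$.

Then $P(K)=\mathcal H^{n-1}(\partial K)$. Also $\Omega$ is connected, since filling a bounded component would violate (H3).

By the regularity theorem, the hypotheses of the Theorem make $K=X\setminus\operatorname{int}M$ a horizon. We will prove $m(g)\ge\mu(P(K))$ for every horizon.

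**Lemma 1.** *Let $D$ be a body with trapped boundary, and suppose $R_g\ge0$ outside $D$. Then $P$ has a minimizer $K$ among bounded sets containing $D$. Moreover $D\subset\operatorname{int}K$, and $(K,g)$ is a horizon.*

*Proof.* All coordinate spheres beyond some radius have $H>0$. The parallel hypersurfaces in a thin outer collar of $\partial D$ have $H<0$. Apply the divergence theorem to the unit normals of these two foliations. It shows that cutting a competitor off at that radius, or adding the collar to it, does not increase perimeter.

The direct method therefore gives a minimizer that lies within that radius and contains the collar. Its boundary is locally minimizing in a smooth metric, so the regularity theorem applies. ∎

## 3. The energy bound

**Lemma 2.** *Let $a,b>0$. Suppose that for every large $T$ there is a Lipschitz function $u:X\to[e^{-T},1]$, tending to $e^{-T}$ at infinity, such that*
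$$\mathcal E(u)\le bT,\qquad t^pP(\{u\ge t\})\ge a\quad\text{for a.e. }t\in(e^{-T},1).$$
*Then $b\ge\mu(a)$.*

The model is $u=\sqrt{2\mu(a)}\,|x|^{-(n-2)/2}$ on $\mathbb R^n$, which turns Euclidean space into a cylinder of cross-sectional area $a$. Its energy between the levels $e^{-T}$ and $1$ is exactly $\mu(a)T$.

*Proof.* Fix $\theta\in(0,1)$. There is $P_*$ such that every bounded $F$ with $P(F)\ge P_*$ satisfies
$$P(F)^{\frac n{n-1}}\ge\theta n\,\omega^{\frac1{n-1}}(1+\operatorname{vol}F).$$
To see this, apply the Euclidean isoperimetric inequality to $F\cap\{|x|>r\}$, with $r$ fixed so large that $g$ is nearly Euclidean there. The cut adds at most a constant to the perimeter and removes at most a constant from the volume.

Fix $t_0\in(0,1)$ with $at_0^{-p}\ge P_*$. Write
$$\lambda=e^{-T},\qquad P(t)=P(\{u\ge t\}),\qquad V(t)=1+\operatorname{vol}\{u\ge t\}.$$
For almost every $t\in(\lambda,t_0)$ we have two lower bounds for $P(t)$, and we use both:
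$$P(t)^2=P(t)^{\frac{n-2}{n-1}}P(t)^{\frac n{n-1}}\ge2\theta n\omega\,\mu(a)\,\frac{V(t)}{t^2}.$$
The coarea formula and Cauchy–Schwarz give
$$2\theta n\omega\,\mu(a)\Big(\log\frac{t_0}{2\lambda}\Big)^2\le\Big(\int_{\{u\ge2\lambda\}}\frac{|\nabla u|}{\sqrt{V(u)}}\Big)^2\le(n-2)\omega\,bT\int_{\{u\ge2\lambda\}}\frac1{V(u)}.\tag{4}$$
For $s\ge1$, the set where $V(u)\le s$ has volume at most $s-1$. So the last integral is at most
$$\int_1^\infty\big(\min\{s,V(2\lambda)\}-1\big)\frac{ds}{s^2}=\log V(2\lambda).$$
The Sobolev inequality for $u-\lambda$ gives $V(2\lambda)\le1+C(bT/\lambda^2)^{n/(n-2)}$. Hence
$$\log V(2\lambda)\le\frac{2n}{n-2}T+O(\log T).$$
Divide (4) by $T^2$ and let $T\to\infty$. This gives $\theta\mu(a)\le b$. Now let $\theta\to1$. ∎

## 4. Mass and capacity

We prove Bray's mass–capacity inequality for smooth trapped boundaries. We allow a perturbation of the metric, which is needed only for rigidity.

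Let $D$ be as in Lemma 1. Let $(Y,h)$ be the double of $(X\setminus\operatorname{int}D,g)$ along $\partial D$. Define $f_D=1-w_D/2$ on the first copy and $f_D=w_D/2$ on the second. This function is weakly harmonic on $Y$, and $\mathcal E(f_D)=\operatorname{cap}(D)/2$. Let $\dot H^1$ be the completion of $C_c^\infty(Y)$ in the norm $\mathcal E^{1/2}$.

Let $h'$ be a metric that differs from $h$ by a smooth tensor compactly supported away from $\partial D$. Put
$$W=\frac{R_{h'}-R_h}{2p},\qquad Q(f)=\frac1{(n-2)\omega}\int_Y\big(|\nabla f|_{h'}^2+Wf^2\big)\,dv_{h'}.$$

**Lemma 3.** *If $Q\ge\frac12\mathcal E$ on $\dot H^1$, then*
$$m(g)\ge2\inf_{\zeta\in\dot H^1}Q(f_D+\zeta).$$
*In particular, taking $h'=h$ gives $m(g)\ge\operatorname{cap}(D)$.*

*Proof.* We first smooth the corner, in the spirit of [Br, Mi]. In Fermi coordinates along $\partial D$ we have $h'=dt^2+\gamma_{|t|}$. Replace $|t|$ by a smooth convex function $\eta(t)$ equal to $|t|$ for $|t|\ge\sigma$. The resulting smooth metrics $h_\sigma$ converge uniformly to $h'$ as $\sigma\to0$. In the collar $|t|\le\sigma$,
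$$R_{h_\sigma}=-2\eta''H_\eta+O(1)\ge-C,$$
where $H_\eta<0$ is the mean curvature of the parallel hypersurface at distance $\eta$ from $D$.

Hence $R_{h_\sigma}\ge2pW_\sigma$ everywhere, where $W_\sigma=W-C\chi_\sigma$ and $\chi_\sigma$ is a cutoff supported in $|t|\le2\sigma$. Define $Q_\sigma$ using $h_\sigma$ and $W_\sigma$. The Hölder and Sobolev inequalities give
$$|Q_\sigma(f_D+\zeta)-Q(f_D+\zeta)|\le o(1)\,(1+\mathcal E(\zeta)).$$
So $Q_\sigma$ is coercive for small $\sigma$, and the infima converge.

For $0\le\delta<1$, let $f^\delta$ be the unique minimizer of $Q_\sigma$ on $\delta+(1-\delta)f_D+\dot H^1$. It solves $\Delta f^\delta=W_\sigma f^\delta$, tends to $1$ and $\delta$ on the two ends, and depends affinely on $\delta$. Since $|f^\delta|$ is also a minimizer, the strong maximum principle gives $f^\delta>0$.

For $\delta>0$, the metric $h_\sigma[f^\delta]$ has two AF ends and nonnegative scalar curvature. The positive mass theorem and (1) give $m(g)+2\beta(f^\delta)\ge0$ on the first end. Let $\delta\to0$. Integration by parts gives $\beta(f^0)=-Q_\sigma(f^0)$, so $m(g)\ge2Q_\sigma(f^0)$. Finally let $\sigma\to0$. ∎

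## 5. Smooth trapped surfaces near a horizon

**Lemma 4.** *Let $(K,g)$ be a horizon. There are uniformly bounded bodies $D_i$, with $K\subset\operatorname{int}D_i$ and potentials $w_i$, that have the following properties.*

**(a)** *$\limsup P(D_i)\le P(K)$.*

**(b)** *For each $\varepsilon\in(0,1)$ and all large $i$, $\partial D_i$ is trapped in $g[1-\varepsilon+\varepsilon w_i]$.*

**(c)** *Each compact subset of $\Omega$ misses $D_i$ for large $i$. The $w_i$ converge to a function $w$, locally uniformly on $X\setminus S$ and locally smoothly on $\Omega$. Here $w=1$ on $K$, $0<w<1$ on $\Omega$, and $w\to0$ at infinity.*

If $S=\emptyset$, one can take parallel hypersurfaces for $\partial D_i$ and go directly to Step 4.

*Proof.* **Step 1: the speed.** Choose $\kappa\ge0$ with $\operatorname{Ric}\ge-\kappa g$ on $\Omega$. We construct $\psi\in C_c^\infty(X)$ such that, near $S$,
$$\operatorname{tr}_\Pi\nabla^2\psi\ge\kappa+1\quad\text{for every tangent hyperplane }\Pi.\tag{5}$$
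We use kernels of Riesz type, as in the theory of $(n-1)$-plurisubharmonic functions [HL]. Ambient functions adapted to a singular set are also used in [BW], there to blow it up.

We may assume $n\ge8$. For $y\in S$ put $\rho=\operatorname{dist}(\cdot,y)$. Since $g$ is $C^2$, there is $\rho_0>0$, independent of $y$, such that on $B_{\rho_0}(y)$ the function $\rho^2$ is $C^2$ and $\operatorname{tr}_\Pi\nabla^2\rho^2\ge2n-3$.

For $0<r<\rho_0/2$ put $q=r^2+\rho^2$. Since $|\nabla q|^2\le4q$,
$$\operatorname{tr}_\Pi\nabla^2\big(-r^{n-2}q^{-\frac{n-4}2}\big)\ge\frac{n-4}2\Big(\frac{r^2}q\Big)^{\frac{n-2}2}\big(2n-3-2(n-2)\big)>0.$$
Cut this function off between the radii $\rho_0/2$ and $\rho_0$. The hyperplane traces of its Hessian are then at least $2^{-n}$ on $B_r(y)$, and at least $-Cr^{n-2}$ everywhere.

Since $\mathcal H^{n-2}(S)=0$, we can cover $S$ by finitely many such balls with $C\sum r_j^{n-2}<2^{-n-1}$. The sum of the corresponding functions has traces at least $2^{-n-1}$ near $S$. Multiply it by a large constant and approximate it in $C^2$ by a smooth function. This gives (5).

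**Step 2: pushing outward.** Put $\phi=e^\psi$, and let $d$ be the distance to $K$ in the metric $\phi^{-2}g$. All other quantities still refer to $g$.

A shortest path from a point of $\Omega$ to $K$ cannot end in $S$. Indeed, a small geodesic ball centered on the path lies in $\Omega$ and touches the endpoint, so (H2) applies. Thus, locally in $\Omega$, $d$ is the distance to a smooth hypersurface. In particular it is locally semiconcave, and it is smooth off the cut locus, which is a relatively closed null set.

Along a shortest path, up to the cut point, the level sets $\{d=t\}$ move with velocity $\phi\nu$. Their intrinsic Laplacian of $\phi$ is $\operatorname{tr}_{\nu^\perp}\nabla^2\phi-H\partial_\nu\phi$. The variation formula for mean curvature therefore reads
$$\partial_tH=-\operatorname{tr}_{\nu^\perp}\nabla^2\phi+H\partial_\nu\phi-\big(|\mathrm{II}|^2+\operatorname{Ric}(\nu,\nu)\big)\phi .$$
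Since $\partial_t\phi=\phi\,\partial_\nu\phi$ and $\nabla^2\phi\ge\phi\nabla^2\psi$, this gives
$$\partial_t(H/\phi)\le\kappa-\operatorname{tr}_{\nu^\perp}\nabla^2\psi .$$
Initially $H=0$. So there is a fixed neighborhood $U'$ of $S$ such that, for small $t$,
$$H/\phi\le-t\ \text{ in }U',\qquad H/\phi\le Ct\ \text{ everywhere}.\tag{6}$$
The area element has logarithmic derivative $\phi H$. The area formula then gives
$$\mathcal H^{n-1}(\{d=t\})\le e^{Ct^2}P(K).\tag{7}$$

**Step 3: smoothing.** We use Gromov's method of bending and smoothing [Gr]; see also [BZ, Appendix A]. Fix an open set $U$ with $S\subset U\Subset U'$. For small $s>0$ put $Z=\{s/2\le d\le3s\}$.

Consider points near $Z$ that lie in $U'$ and off the cut locus. There $\nabla^2d\le C_sg$ by semiconcavity, and $\nabla^2d(\nu,\cdot)=\nabla(1/\phi)$ is bounded. By (6), $\operatorname{tr}_{\nu^\perp}\nabla^2d=H/\phi\le-s/4$. If $\Pi$ has unit normal $\cos\vartheta\,\nu+\sin\vartheta\,e$, with $e\perp\nu$ a unit vector, then
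$$\begin{aligned}\operatorname{tr}_\Pi\nabla^2d&=\cos^2\vartheta\,\operatorname{tr}_{\nu^\perp}\nabla^2d+\sin^2\vartheta\,\operatorname{tr}_{e^\perp}\nabla^2d-\sin2\vartheta\,\nabla^2d(\nu,e)\\&\le-s/4+C_s|\sin\vartheta|.\end{aligned}$$
So for $L$ large, the function $f=-e^{-Ld}$ satisfies
$$\operatorname{tr}_\Pi\nabla^2f\le Le^{-Ld}\big(-s/4+C_s|\sin\vartheta|-L\phi^{-2}\sin^2\vartheta\big)\le-\delta\tag{8}$$
at these points, for some $\delta>0$ and all $\Pi$.

Near $Z$, take the Greene–Wu convolution [GW]
$$f_\sigma(x)=\int_{T_xX}f(\exp_x\sigma v)\,\chi(|v|)\,dv,$$
where $\chi$ is a standard mollifier. It is smooth. As $\sigma\to0$ it converges to $f$ uniformly, with bounded gradient, and smoothly off the cut locus. We claim that for small $\sigma$,
$$\operatorname{tr}_\Pi\nabla^2f_\sigma\le-\delta/2\quad\text{on }Z\cap U\text{, for all }\Pi.\tag{9}$$

In a local orthonormal frame, $f_\sigma$ is an average of the uniformly semiconcave functions $f\circ\Phi_z$, where $\Phi_z(x)=\exp_x(\sigma\sum z_je_j(x))$ and $|z|\le1$. The maps $\Phi_z$ tend smoothly to the identity, uniformly in $z$. Write $\nabla^2f=Cg-G$ with $G\ge0$. Then
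$$\operatorname{tr}_\Pi\Phi_z^*G\ge(1-o(1))\operatorname{tr}_{(\Phi_z)_*\Pi}G.$$
Since $\nabla f$ is bounded, (8) gives $\operatorname{tr}_\Pi\nabla^2(f\circ\Phi_z)(x)\le-\delta+o(1)$ whenever $\Phi_z(x)$ is off the cut locus. For each $x$, this holds for almost every $z$. Fatou's lemma, applied to second difference quotients along geodesics through $x$, proves (9).

Let $I=(-e^{-Ls},-e^{-2Ls})$. By coarea and dominated convergence,
$$\int_I\mathcal H^{n-1}(Z\cap\{f_\sigma=\ell\})\,d\ell\longrightarrow\int_I\mathcal H^{n-1}(\{f=\ell\})\,d\ell .$$
By (7) and Sard's theorem, for small $\sigma$ there is a regular value $\ell\in I$ whose level set has area at most $e^{4Cs^2}P(K)+s$. This level set bounds the compact domain
$$\{d\le s/2\}\cup\big(Z\cap\{f_\sigma\le\ell\}\big).$$
By (9), it has $H<0$ in $U$. Filling the bounded components of the complement only removes boundary components, and produces a body.

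Do this with $s_i\to0$, and with $\sigma_i\to0$ sufficiently fast. The resulting bodies $D_i$ satisfy (a). Since $\Omega$ is connected, each compact subset of $\Omega$ eventually misses $D_i$. Near each point of $\partial K\setminus S$, the function $d$ is smooth up to $\partial K$, so $\partial D_i$ converges smoothly to $\partial K$ there.

**Step 4: the Hopf lemma.** By Schauder estimates, a subsequence of $w_i$ converges to a function $w$, locally smoothly in $\Omega$ and in $C^1$ up to the boundary away from $S$. All $w_i$ lie below the potential of one large body, so $w\to0$ at infinity. The strong maximum principle gives (c), and the Hopf lemma gives $\partial_\nu w<0$ on $\partial K\setminus S$.

On $\partial D_i\setminus U$, therefore, $H\to0$ uniformly, while $\partial_\nu w_i$ stays below a negative constant. On $\partial D_i\cap U$, both $H$ and $\partial_\nu w_i$ are negative. So $H+p\varepsilon\,\partial_\nu w_i<0$ on all of $\partial D_i$ for large $i$. This is (b). ∎

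## 6. Proof of the inequality

Let $(K,g)$ be a horizon, and put $m=m(g)$ and $A=P(K)$. Fix $T>0$. For a large integer $N$, set
$$\varepsilon=1-e^{-T/N}\le T/N,\qquad\lambda_k=(1-\varepsilon)^k .$$
In this section, constants $C$ may depend on $T$ and $(K,g)$ but not on $N$ or $k$. The notation $o(1)$ refers to $N\to\infty$.

### The construction

We define horizons $(K_k,g_k)$ with $g_k=g[u_k]$, where $u_k$ is $g$-harmonic outside $K_k$ and tends to $\lambda_k$. Write $P_k=P_{g_k}$ and $A_k=P_k(K_k)$. Start with $K_0=K$ and $u_0=1$.

Given $(K_k,g_k)$, choose a body $D_k\supset K_k$ from Lemma 4 so that (b) holds for our $\varepsilon$ and
$$P_k(D_k)\le A_k+\varepsilon^2.\tag{10}$$
Let $w_k$ and $c_k$ be the potential and capacity of $D_k$ in the *original* metric $g$. Put
$$u_{k+1}=u_k-\varepsilon\lambda_k(1-w_k).$$
By (3), $u_{k+1}/u_k=1-\varepsilon+\varepsilon\tilde w$, where $\tilde w$ is the $g_k$-potential of $D_k$. So $\partial D_k$ is trapped in $g_{k+1}$. Let $K_{k+1}$ be the horizon given by Lemma 1 for $(D_k,g_{k+1})$.

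We do this for $k=0,\dots,N$. The bodies $D_k$ increase, $u_k=1$ on $K$, and
$$\lambda_k\le u_k=\lambda_k+\varepsilon\sum_{j<k}\lambda_jw_j\le1,\qquad\beta_k:=\beta(u_k)=\varepsilon\sum_{j<k}\lambda_jc_j .$$

### Mass

By (1), $m_k:=m(g_k)=\lambda_k^2m+2\lambda_k\beta_k$. Lemma 3 for $(D_k,g_{k+1})$, together with (3), gives
$$0<\lambda_{k+1}^2c_k+\lambda_{k+1}\beta_{k+1}\le m_{k+1}.$$
Since $\beta_{k+1}=\beta_k+\varepsilon\lambda_kc_k$,
$$m_{k+1}-(1-\varepsilon)^2m_k=2\varepsilon\big(\lambda_{k+1}^2c_k+\lambda_{k+1}\beta_{k+1}\big)\le2\varepsilon m_{k+1}.$$
For $\varepsilon\le1/4$, this shows that $m>0$ and $m_{k+1}\le(1+2\varepsilon^2)m_k$. Since $N\varepsilon^2\to0$, we obtain
$$m_{k+1}\le m+o(1),\qquad c_k\le C\qquad(0\le k\le N).\tag{11}$$

### Energy

By (2), $\mathcal E(u_{k+1},w_k)=\beta_{k+1}$. Hence
$$\mathcal E(u_{k+1})-\mathcal E(u_k)\le2\mathcal E(u_{k+1},u_{k+1}-u_k)=2\varepsilon\lambda_k\beta_{k+1}\le\frac\varepsilon{1-\varepsilon}\,m_{k+1}.$$
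Summing over $k<N$ gives
$$\mathcal E(u_N)\le mT+o(1).\tag{12}$$

### Area

Let $k<N$. Since $u_{k+1}=u_k$ on $D_k$, (10) gives $A_{k+1}\le A_k+\varepsilon^2$. As $u_{k+1}\ge e^{-T}$, it follows that $P(K_{k+1})\le C$.

Put $\zeta=w_{k+1}-w_k\ge0$. By (2),
$$\mathcal E(\zeta)=c_{k+1}-c_k .$$
On $\partial K_{k+1}$ we have $w_{k+1}=1$, so $u_k-u_{k+1}=\varepsilon\lambda_k\zeta$ there. Property (H3) for $(K_k,g_k)$ therefore gives
$$A_k-A_{k+1}\le P_k(K_{k+1})-P_{k+1}(K_{k+1})\le p\varepsilon\int_{\partial K_{k+1}}\zeta.\tag{13}$$

Next compare $K_{k+1}$ with $K_{k+1}\cup\{\zeta>t\}$ in the metric $g_{k+1}$. For almost every $t>0$, this gives
$$e^{-pT}\,\mathcal H^{n-1}(\partial K_{k+1}\cap\{\zeta>t\})\le P(\{\zeta>t\}).$$
Multiply by $pt^{p-1}$ and integrate. Since $2(p-1)=2n/(n-2)$, the coarea formula and the Sobolev inequality yield
$$\int_{\partial K_{k+1}}\zeta^p\le C\int_X\zeta^{p-1}|\nabla\zeta|\le C\,\mathcal E(\zeta)^{p/2}.$$
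With (13) and Hölder's inequality, this gives
$$A_k-A_{k+1}\le C\varepsilon\sqrt{c_{k+1}-c_k}.$$
By Cauchy–Schwarz and (11),
$$A-A_N\le C\varepsilon\sqrt{Nc_N}=o(1).\tag{14}$$

Finally, we claim that $P_k(F)\ge A_k-k\varepsilon^2$ for every bounded $F\supset K$. For $k=0$ this is (H3). For the inductive step, use submodularity of perimeter, (10), and $u_{k+1}=u_k$ on $D_k$:
$$\begin{aligned}P_{k+1}(F)&\ge P_{k+1}(F\cup D_k)+P_k(F\cap D_k)-P_k(D_k)\\&\ge A_{k+1}+(A_k-k\varepsilon^2)-(A_k+\varepsilon^2).\end{aligned}$$
Apply the claim with $k=N$ and $F=\{u_N\ge t\}$, on whose boundary $u_N=t$. With (14), we get
$$t^pP(\{u_N\ge t\})\ge A-o(1)\quad\text{for a.e. }t\in(e^{-T},1),\tag{15}$$
where the error does not depend on $t$.

### Conclusion

Let $0<a<A$ and $b>m$. For each $T$, (12) and (15) show that $u_N$ satisfies the hypotheses of Lemma 2 once $N$ is large. So $b\ge\mu(a)$. Letting $a\to A$ and $b\to m$ gives
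$$m\ge\mu(A).\qquad∎$$

## 7. Rigidity

The Schwarzschild exterior is $\{|x|\ge r_0\}$ with the metric $g_{\rm euc}[1+(r_0/|x|)^{n-2}]$. It has $m=2r_0^{n-2}$ and $A=2^p\omega r_0^{n-1}$, so $m=\mu(A)$.

Conversely, assume $m=\mu(A)$ in the Theorem. Take $D_i$, $w_i$ and $w$ from Lemma 4. After passing to a subsequence, there are $\varepsilon_i\to0$ such that $\partial D_i$ is trapped in
$$g_i=g[1-\varepsilon_i+\varepsilon_iw_i].$$
We have $\operatorname{cap}(D_i)=\beta(w_i)\to c:=\beta(w)$. By (1),
$$m(g_i)=m-2\varepsilon_i(m-c)+o(\varepsilon_i).\tag{16}$$

### Step 1: $c\ge m$

Let $K_i$ be the horizon of Lemma 1 for $(D_i,g_i)$. Since $|\nabla w_i|\le C/|x|$ near infinity, the radius in that lemma can be chosen independently of $i$. So the $K_i$ are uniformly bounded. Also
$$A\le P(K_i)\le(1-\varepsilon_i)^{-p}P(D_i)\le A+o(1).$$
Any $L^1$ limit of the $K_i$ contains $K$ and has perimeter at most $A$. Since $\Sigma$ is the outermost minimizing enclosure, the limit is $K$. Thus $K_i\to K$ with convergence of perimeters, and the area measures of $\partial K_i$ converge weakly to that of $\Sigma$.

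The limit measure gives no mass to $S$. On $X\setminus S$, the bounded functions $1-w_i$ converge locally uniformly to $1-w$, which vanishes on $\Sigma\setminus S$. Hence $\int_{\partial K_i}(1-w_i)\to0$, and
$$P_{g_i}(K_i)\ge P(K_i)-p\varepsilon_i\int_{\partial K_i}(1-w_i)\ge A-o(\varepsilon_i).$$
Section 6, applied to $(K_i,g_i)$, gives $m(g_i)\ge m-o(\varepsilon_i)$. By (16), $c\ge m$.

### Step 2: $g[1-w/2]$ and $g[w/2]$ are Ricci-flat on $\Omega$

We use the Schoen–Yau perturbation argument [SY] on one half of the double at a time. Versions of that argument for capacity appear in [BZ, Bi].

Let $\xi$ be a smooth symmetric 2-tensor with compact support in $\Omega$. For large $i$, apply Section 4 to $(D_i,g_i)$, with $h'=g_i+t\xi$ on one chosen half and $h'=g_i$ on the other. Write $Q_{i,t}$ for the quadratic form and $f_i$ for the harmonic function $f_{D_i}$. By (3), $\operatorname{cap}_{g_i}(D_i)\to c$. On the chosen half, $f_i$ converges locally smoothly to $f$, where $f=1-w/2$ or $f=w/2$.

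The support of $\xi$ lies in a fixed connected smooth exterior domain that misses $D_i$ for large $i$. The Sobolev inequality on that domain gives $\int_{\operatorname{supp}\xi}\zeta^2\le C\mathcal E(\zeta)$ for $\zeta\in\dot H^1$, uniformly in $i$. Since $f_i$ is harmonic at $t=0$, for small $|t|$ we get
$$Q_{i,t}(\zeta)\ge\tfrac12\mathcal E(\zeta),\qquad|Q_{i,t}(f_i,\zeta)|\le C|t|\,\mathcal E(\zeta)^{1/2}.$$
Lemma 3 then gives
$$m(g_i)\ge2Q_{i,t}(f_i)-Ct^2.\tag{17}$$

The linearization of scalar curvature is $\operatorname{div}\operatorname{div}\xi-\Delta\operatorname{tr}\xi-\langle\operatorname{Ric},\xi\rangle$. For a positive harmonic function $f$,
$$f^2\operatorname{Ric}_{g[f]}=f^2\operatorname{Ric}_g-2f\nabla^2f+\tfrac{2n}{n-2}\,df\otimes df-\tfrac2{n-2}|\nabla f|^2g .$$
Using these formulas for $g_i$ and $f_i$ and integrating by parts, we find, uniformly in $i$,
$$2Q_{i,t}(f_i)=\operatorname{cap}_{g_i}(D_i)-\frac t{2(n-1)\omega}\int f_i^2\langle\operatorname{Ric}_{g_i[f_i]},\xi\rangle_{g_i}\,dv_{g_i}+O(t^2).$$
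Let $i\to\infty$ in (17) and use $c\ge m$. We obtain
$$t\int f^2\langle\operatorname{Ric}_{g[f]},\xi\rangle\ge-Ct^2$$
for small $t$ of either sign. So the integral vanishes for every $\xi$, and $\operatorname{Ric}_{g[f]}=0$.

### Step 3: the interior is Schwarzschild

We use Brinkmann's computation for conformally related Einstein metrics [Bk]. Put
$$\hat g=g[1-w/2],\qquad\rho=\Big(\frac{2-w}w\Big)^{\frac2{n-2}}>1.$$
Then $g[w/2]=\rho^{-2}\hat g$. Since both metrics are Ricci-flat, we have, with derivatives taken in $\hat g$,
$$(n-2)\rho\nabla^2\rho+\big(\rho\Delta\rho-(n-1)|\nabla\rho|^2\big)\hat g=0 .$$
So $\nabla^2\rho=2\alpha\hat g$ for some function $\alpha$, and substituting back gives $|\nabla\rho|^2=4\alpha\rho$. Differentiating the last identity shows that $\alpha$ is constant. It is positive because $\rho$ is not constant.

Set $r=\sqrt{\rho/\alpha}$ and $r_0=\alpha^{-1/2}$. Then
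$$|\nabla r|=1,\qquad\nabla^2r^2=2\hat g,\qquad g=\hat g\big[1+(r_0/r)^{n-2}\big].\tag{18}$$

By (H2), a shortest $g$-path to $K$ ends outside $S$, where $w=1$ and hence $r=r_0$. Since $\hat g\le g$, it follows that
$$0<r-r_0\le\operatorname{dist}_g(\cdot,K).$$
Also $r\to\infty$ at infinity. So $r:\Omega\to(r_0,\infty)$ is proper. By (18), its gradient flow identifies $(\Omega,\hat g)$ with
$$\big((r_0,\infty)\times\Gamma,\ dr^2+r^2g_\Gamma\big)$$
for a closed connected manifold $\Gamma$.

On such a cone, $r^2|\operatorname{Rm}_{\hat g}|$ is constant along rays. It tends to zero at infinity, because $\hat g$ is AF and $r=O(|x|)$. So $\hat g$ is flat, and $\Gamma$ has constant curvature $1$.

For large $r_1$, the homotopy equivalence $\{r>r_1\}\hookrightarrow\Omega$ factors through the simply connected coordinate end. So $\Gamma$ is simply connected, and is the unit sphere. By (18), $(\Omega,g)$ is the open Schwarzschild exterior.

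### Step 4: the boundary is smooth

The distance to $K$ is intrinsic to $(\Omega,g)$: it is the infimum of the lengths of paths that leave every compact subset of $\Omega$.

Let $y\in\Sigma$, and take $y_j\in\Omega$ with $y_j\to y$. The radial geodesic through $y_j$ reaches, within length $1$, a point $z_j$ at distance exactly $1$ from $K$. A subsequence of the $z_j$ converges to some $z\in\Omega$ with
$$\operatorname{dist}(z,y)=\operatorname{dist}(z,K)=1.$$
So $y$ is the endpoint of a shortest path to $K$, and (H2) gives $y\notin S$.

Thus $S=\emptyset$, and $M$ is a smooth manifold with boundary. It is the metric completion of $(\Omega,g)$, which is the closed Schwarzschild exterior. This completes the proof of the Theorem. ∎

## References

- [AMMO] V. Agostiniani, C. Mantegazza, L. Mazzieri, F. Oronzio, *Riemannian Penrose inequality via nonlinear potential theory*, arXiv:2205.11642.
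- [Al] F. Almgren, *Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints*, Mem. Amer. Math. Soc. 4 (1976), no. 165.
- [Ba] R. Bartnik, *The mass of an asymptotically flat manifold*, Comm. Pure Appl. Math. 39 (1986), 661–693.
- [Bi] Y. Bi, *Mass-capacity rigidity for asymptotically flat manifolds with arbitrary ends*, arXiv:2609.08579.
- [BZ] Y. Bi, J. Zhu, *Riemannian Penrose inequality in all dimensions*, arXiv:2605.00680.
- [Bo] E. Bombieri, *Regularity theory for almost minimal currents*, Arch. Rational Mech. Anal. 78 (1982), 99–130.
- [Br] H. Bray, *Proof of the Riemannian Penrose inequality using the positive mass theorem*, J. Differential Geom. 59 (2001), 177–267.
- [BDKS] H. Bray, T. Dolmen, M. Khuri, D. Schmidt, *Proof of the Penrose conjecture for maximally parameterized initial data sets*, arXiv:2610.20559.
- [BL] H. Bray, D. Lee, *On the Riemannian Penrose inequality in dimensions less than eight*, Duke Math. J. 148 (2009), 81–106.
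- [BW] S. Brendle, Y. Wang, *A dimension descent scheme for the positive mass theorem in arbitrary dimension*, arXiv:2604.08473.
- [Bk] H. Brinkmann, *Einstein spaces which are mapped conformally on each other*, Math. Ann. 94 (1925), 119–145.
- [BM] G. Bunting, A. Masood-ul-Alam, *Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time*, Gen. Relativity Gravitation 19 (1987), 147–154.
- [Gi] E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser, 1984.
- [GW] R. Greene, H. Wu, *$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions*, Ann. Sci. École Norm. Sup. 12 (1979), 47–84.
- [Gr] M. Gromov, *Plateau–Stein manifolds*, Cent. Eur. J. Math. 12 (2014), 923–951.
- [HL] F. R. Harvey, H. B. Lawson, *$p$-convexity, $p$-plurisubharmonicity and the Levi problem*, Indiana Univ. Math. J. 62 (2013), 149–169.
- [HI] G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001), 353–437.
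- [LLU] D. Lee, M. Lesourd, R. Unger, *Density and positive mass theorems for incomplete manifolds*, Calc. Var. Partial Differential Equations 62 (2023).
- [Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
- [MM] C. Mantegazza, A. Mennucci, *Hamilton–Jacobi equations and distance functions on Riemannian manifolds*, Appl. Math. Optim. 47 (2003), 1–25.
- [Mi] P. Miao, *Positive mass theorem on manifolds admitting corners along a hypersurface*, Adv. Theor. Math. Phys. 6 (2002), 1163–1182.
- [O] OpenAI, *The spacetime Penrose inequality and enclosing area*, 2026, as cited in [BDKS].
- [SY] R. Schoen, S.-T. Yau, *On the proof of the positive mass conjecture in general relativity*, Comm. Math. Phys. 65 (1979), 45–76.
- [Sc] F. Schwartz, *A volumetric Penrose inequality for conformally flat manifolds*, arXiv:1009.1587.
- [Ta] I. Tamanini, *Regularity results for almost minimal oriented hypersurfaces in $\mathbb R^n$*, Quaderni Dip. Mat. Univ. Lecce, 1984.
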